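\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mB}{\mathfrak{B}}
\newcommand{\mW}{\mathfrak{W}}
\newcommand{\UW}{U_{\mW_*}}
\newcommand{\PW}{P_{\mW_*}}
\newcommand{\Ass}{\widehat{\mathrm{BrAss}}}
\newcommand{\Dbar}{\overline{\Delta}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{intro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Cartier-Milnor-Moore theorem\\ for braided Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Westerland's theorem that a primitively generated, finitely braided Hopf algebra in characteristic zero is the enveloping algebra of the Woronowicz algebra generated by its primitives. Two infinite towers of quotients are replaced by a single quotient, which is a Nichols algebra.
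\end{abstract}

The aim of this note is to simplify the proof of the braided Cartier-Milnor-Moore theorem of Westerland \cite{Wes}. The classical theorem \cite{MM} recovers a primitively generated Hopf algebra in characteristic zero from its Lie algebra of primitives. In a braided category, commutators of primitives need not be primitive, and something else must take the place of the bracket. Following work of Kharchenko \cite{Kha} and Ardizzoni \cite{Ard11}, Westerland uses the \emph{Woronowicz operad} $\mW_*$, whose operations are the universal relations of Nichols algebras. The primitives $P(A)$ of a braided Hopf algebra $A$ generate a $\mW_*$-subalgebra $\PW(A) \leq A$, and every $\mW_*$-algebra has an enveloping algebra. The main result of \cite{Wes} is:

\begin{intro}[Westerland] \label{mm}
Let $A$ be a primitively generated, finitely braided Hopf algebra over a field of characteristic zero. Then the natural algebra map
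$$\mu: \UW(\PW(A)) \to A$$
is an isomorphism.
\end{intro}

Our argument runs as follows. Put $V = P(A)$, and let $N$ be the image in $A$ of the ideal of relations of the Nichols algebra $\mB(V)$. We show that
$$A/N \cong \mB\big(V/(V \cap N)\big) \quad \mbox{ and } \quad \PW(A) = V + N.$$
For the enveloping algebra of a Lie algebra $\mathfrak g$, the first formula says that killing all commutators leaves the symmetric algebra on $\mathfrak g/[\mathfrak g, \mathfrak g]$. In general, it forces the kernel of $\mu$ into the copy of $N$ inside the enveloping algebra. On that copy, $\mu$ is injective by construction.

The ingredients are Maschke's theorem and the standard formula for the diagonal of a tensor algebra. No result of \cite{Wes} is used, and we do not need its assumption that epimorphisms split. The argument also covers a case that is missed in \cite{Wes}, where no subobject of $P(A)$ both generates $A$ and maps isomorphically to the indecomposables.

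The refinement of Theorem \ref{mm} to an equivalence of categories follows at once (Corollary \ref{equiv}). For completeness we also deduce the companion Poincar\'e-Birkhoff-Witt theorem, in the same finitely braided setting. Here the superscript $(\infty)$ denotes the stable result of repeatedly taking the associated graded for powers of the primitives.

\begin{intro}[Westerland] \label{pbw}
Let $L$ be a primitively generated Hopf $\mW_*$-algebra whose enveloping algebra is finitely braided. Then $\UW(L)^{(\infty)} \cong \mB(P(L^{(\infty)}))$ as graded, braided Hopf algebras.
\end{intro}

Section \ref{background} recalls the definitions, and section \ref{mm_sec} proves Theorem \ref{mm}. Theorem \ref{pbw} is treated in section \ref{pbw_sec}. In section \ref{compare} we compare the argument with earlier ones and record what is borrowed from them.

\section{Background} \label{background}

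\subsection{Braided categories}

Throughout, $k$ is a field of characteristic zero and $(\bC, \otimes, \one)$ is a $k$-linear, abelian, braided monoidal category. We assume that countable direct sums exist, that sequential colimits are exact, and that $\otimes$ is exact and preserves direct sums in each variable. These conditions are implicit in \cite{Wes}, which forms tensor algebras, commutes primitives with sequential colimits, and works in a split category, where $\otimes$ is automatically exact. They hold for Yetter-Drinfeld modules, and for the ind-completion of any small $k$-linear, abelian, braided category with exact tensor product. Braided Hopf algebras in the sense of Takeuchi are covered by Remark \ref{takeuchi}.

We handle sums, intersections, images and preimages of subobjects as one does for vector spaces, and write $(R)$ for the two-sided ideal generated by a subobject $R$ of an algebra. An object $X$ is \emph{finitely braided} if, for every $n$, the braid group $B_n$ acts on $X^{\otimes n}$ through a finite quotient. Subobjects and quotients inherit this property.

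\subsection{The tensor algebra and the quantum symmetrizer}

For a bialgebra $H$ in $\bC$, let $\Delta_n: H \to H^{\otimes n}$ be the iterated diagonal, and put
$$\Dbar_n = (\id - \eta\epsilon)^{\otimes n} \circ \Delta_n.$$
These maps commute with bialgebra maps. The counit $\epsilon$ vanishes on the primitives $P(H)$, and so does $\Dbar_n$ for $n \geq 2$.

The tensor algebra $T(X) = \bigoplus_n X^{\otimes n}$ is a bialgebra in which $X$ is primitive. If $X \leq P(H)$, then multiplication $T(X) \to H$ is a bialgebra map. We say that $H$ is \emph{primitively generated} if this map is onto for $X = P(H)$.

The \emph{quantum symmetrizer} is $\bS_n = \sum_{\tau \in \Sigma_n} \widetilde{\tau} \in k[B_n]$, where the braid $\widetilde{\tau}$ is read off from a reduced word for the permutation $\tau$. Set
$$J_n(X) = \ker(\bS_n: X^{\otimes n} \to X^{\otimes n}), \qquad J(X) = \bigoplus_{n \geq 2} J_n(X) \leq T(X).$$
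By naturality of the braiding, any map $X \to Y$ carries $J(X)$ into $J(Y)$. The following facts are standard \cite{Sch, HS}; see \cite[\S 2.2]{Li} for a categorical account.

\begin{prop} \label{standard}
\begin{enumerate}
\item On $T(X)$, the map $\Dbar_n$ vanishes in degrees less than $n$. In degree $n$ it is $\bS_n: X^{\otimes n} \to X^{\otimes n} \leq T(X)^{\otimes n}$.
\item $J(X)$ is a biideal of $T(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
On a word of length $r$, $\Dbar_n$ is the sum over all ways of distributing the letters among $n$ tensor factors, leaving none empty. There are no such ways if $r<n$. If $r=n$, there is one for each permutation $\tau$, and it is carried out by $\widetilde{\tau}$.

For $p+q=n$ we have
$$\bS_n = (\bS_p \otimes \bS_q) \circ \Delta_{p,q} \quad \mbox{ and } \quad \bS_n = \bS'_{p,q} \circ (\bS_p \otimes \bS_q).$$
In the first formula, $\Delta_{p,q}$ is the $(p,q)$-component of the diagonal, and the equality follows from part 1 and coassociativity. In the second, $\bS'_{p,q}$ is the sum of the lifts of the shortest representatives of $\Sigma_n/(\Sigma_p \times \Sigma_q)$. The kernel of $\bS_p \otimes \bS_q$ is $J_p(X) \otimes X^{\otimes q} + X^{\otimes p} \otimes J_q(X)$. So the first formula shows that $J(X)$ is a coideal, and the second that it is an ideal.
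\end{proof}

The quotient $\mB(X) = T(X)/J(X)$ is the \emph{Nichols algebra} of $X$. Part 1 also shows that a primitively generated bialgebra has an antipode: the convolution series $\sum_r (\eta\epsilon - \id)^{*r}$ terminates on products of boundedly many primitives.

\begin{lem} \label{maschke}
Let $G$ be a finite quotient of $B_n$. There is an idempotent $e \in k[G]$ such that $\ker(\bS_n) = eM$ on every object $M$ with an action of $G$. Consequently, if $V$ is finitely braided and $f: V \to X$ is onto, then $T(f)$ maps $J(V)$ onto $J(X)$.
\end{lem}

\begin{proof}
By Maschke's theorem, the left ideal $k[G]\bS_n$ is generated by an idempotent, which we write as $1-e$. Each of $\bS_n$ and $1-e$ is a left multiple of the other, so they have the same kernel $eM$.

For the second claim, choose $G$ so that $B_n$ acts on $V^{\otimes n}$ through $G$. The map $f^{\otimes n}$ is equivariant and onto, so it maps $eV^{\otimes n}$ onto $eX^{\otimes n}$.
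\end{proof}

\subsection{Woronowicz algebras and their enveloping algebras}

We now unwind the definitions of \cite[\S\S 3.5, 5.5, 6.1, 7.1]{Wes}. The operad $\Ass$ is given in arity $n$ by the inverse system $\{k[G]\}$, indexed by the finite quotients $G$ of $B_n$. Inside it, $\mW(n)$ is the system of kernels of left multiplication by $\bS_n$, and $\mW_*$ is $\mW$ with the identity operation adjoined. An operad $\mathcal C$ acts through the functor $\mathcal C[X] = \bigoplus_n \mathcal C(n) \otimes_{B_n} X^{\otimes n}$.

Let $X$ be finitely braided. The groups $G$ through which $B_n$ acts on $X^{\otimes n}$ are cofinal. For each of them, Lemma \ref{maschke} identifies the term of $\mW(n)$ with the summand $e\,k[G]$, and gives
$$k[G] \otimes_G X^{\otimes n} = X^{\otimes n}, \qquad e\,k[G] \otimes_G X^{\otimes n} = eX^{\otimes n} = J_n(X).$$
The inverse systems are therefore constant, with $\Ass[X] = T(X)$ and $\mW_*[X] = X \oplus J(X)$.

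Thus a finitely braided $\mW_*$-algebra, or \emph{Woronowicz algebra}, is an object $L$ with a map $\theta: J(L) \to L$, subject to an associativity axiom that we will not need. A finitely braided associative algebra $A$ is an example, with $\theta$ given by multiplication. Its Woronowicz subalgebras are those $L \leq A$ for which multiplication carries $J(L)$ into $L$. When $A$ is a bialgebra, $\PW(A)$ is the smallest of them containing $P(A)$.

The \emph{enveloping algebra} of $L$ is
\begin{equation} \label{env}
\UW(L) = T(L)\,\big/\,\big(w - \theta(w) : w \in J(L)\big).
\end{equation}
That is, we divide by the ideal generated by the image of the difference of the two maps $J(L) \to T(L)$. (Ideals over $\Ass$ are the same as two-sided ideals, because a braid only moves a tensor factor to another position.) We write $j: L \to \UW(L)$ for the natural map. If $L$ is a Woronowicz subalgebra of $A$, multiplication $T(L) \to A$ descends to an algebra map $\mu: \UW(L) \to A$, and $\mu j$ is the inclusion of $L$.

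\section{The proof of Theorem \ref{mm}} \label{mm_sec}

\subsection{The Nichols quotient}

\begin{lem} \label{recognize}
Let $H$ be a bialgebra and $X \leq P(H)$. Suppose that the multiplication map $\phi: T(X) \to H$ kills $J(X)$. Then
$$\phi^{-1}(P(H)) = X \oplus J(X) \quad \mbox{ and } \quad \ker \phi = J(X).$$
\end{lem}

\begin{proof}
Let $E = \phi^{-1}(P(H))$; it contains $X \oplus J(X)$. Put $E_n = E \cap T_{\leq n}(X)$. Since sequential colimits are exact, $E$ is the union of the $E_n$. The counit vanishes on $E$, so $E_1 = X$.

For $n \geq 2$, the map $\Dbar_n \phi = \phi^{\otimes n} \Dbar_n$ vanishes on $E_n$. By Proposition \ref{standard}, its restriction to $T_{\leq n}(X)$ is the composite
$$T_{\leq n}(X) \twoheadrightarrow X^{\otimes n} \xrightarrow{\ \bS_n\ } X^{\otimes n} \hookrightarrow H^{\otimes n}.$$
Hence $E_n \leq J_n(X) + T_{\leq n-1}(X)$. As $J_n(X) \leq E$, this gives $E_n = J_n(X) + E_{n-1}$, and so $E = X \oplus J(X)$. The second formula follows, since $\ker \phi \leq E$ and $\phi$ is injective on $X$.
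\end{proof}

\begin{prop} \label{quotient}
Let $A$ be a finitely braided bialgebra, generated as an algebra by $V \leq P(A)$. Let $\pi: T(V) \to A$ be multiplication, and set $N = \pi(J(V))$ and $V_0 = V \cap N$. Then:
\begin{enumerate}
\item $\pi^{-1}(N) = J(V) + (V_0)$, and $A/N \cong \mB(V/V_0)$.
\item The Woronowicz subalgebra generated by $V$ is $V+N$, and it equals $\PW(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\pi$ is a surjective bialgebra map, $N$ is a biideal. Let $q: A \to H = A/N$ be the quotient. The image of $V$ in $H$ is $X = V/V_0$, which is primitive and generates $H$. With $f: V \to X$ the projection and $\phi: T(X) \to H$ multiplication, we have
$$\phi \circ T(f) = q \circ \pi.$$
The right side kills $J(V)$, and $T(f)$ maps $J(V)$ onto $J(X)$ by Lemma \ref{maschke}. So $\phi$ kills $J(X)$, and Lemma \ref{recognize} gives $\ker \phi = J(X)$ and $P(H) = X$. Thus $H \cong \mB(X)$, and
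$$\pi^{-1}(N) = T(f)^{-1}(J(X)) = J(V) + \ker T(f) = J(V) + (V_0).$$

Let $L = V + N = q^{-1}(X)$. The map $q: L \to X$ carries $J(L)$ into $J(X)$, which vanishes in $H$. So multiplication carries $J(L)$ into $N$, and $L$ is a Woronowicz subalgebra. Any Woronowicz subalgebra containing $V$ contains $N$, so $L$ is the one generated by $V$. Finally, $q(P(A)) \leq P(H) = X$, so $V \leq P(A) \leq L$, and $L = \PW(A)$.
\end{proof}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{mm}]
Apply Proposition \ref{quotient} with $V = P(A)$, so that $L = \PW(A) = V+N$. Let $\rho: T(V) \to \UW(L)$ be the algebra map extending $j|_V$. Then $\mu \rho = \pi$, so $\mu$ is onto.

The relations (\ref{env}) say that $\rho = j\pi$ on $J(V)$. Hence
$$\rho(J(V)) = j(N).$$
The image of $\rho$ therefore contains $j(V) + j(N) = j(L)$, and so $\rho$ is onto. It follows that $j(N)$, being the image of the ideal $J(V)$, is an ideal of $\UW(L)$. This ideal contains $\rho(V_0) = j(V_0)$, because $V_0 \leq N$. Using part 1 of the Proposition,
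$$\ker \mu = \rho(\ker \pi) \leq \rho\big(J(V) + (V_0)\big) \leq j(N).$$
But $\mu j$ is the inclusion of $L$ in $A$, so $\mu$ is injective on $j(N)$. Thus $\ker \mu = 0$.
\end{proof}

\begin{rem} \label{takeuchi}
The proof applies as written to Takeuchi's braided Hopf algebras \cite{Tak}, which are vector spaces with a Yang-Baxter operator $\sigma$. One reads ``subobject of $H$'' as ``categorical subspace,'' meaning a subspace $Y$ with $\sigma(Y \otimes H) \subseteq H \otimes Y$ and $\sigma(H \otimes Y) \subseteq Y \otimes H$. The subspaces $P(A) \leq A$ and $J(V) \leq T(V)$ are categorical, being kernels of maps that commute with braiding past another strand. The property passes to sums, intersections, and images under surjective maps of braided vector spaces. So $N$, $V_0$, $L$ and $X$ are categorical as well.
\end{rem}

\begin{rem}
The same proof gives $U_{\mathcal C}(P_{\mathcal C}(A)) \cong A$ for the larger operads $\mW_* \leq \mathcal C \leq \Ass$ considered in \cite[\S 9]{Wes}. In that case $\rho$ is onto because $V$ generates $P_{\mathcal C}(A)$ under $\mathcal C$, and the rest is unchanged.
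\end{rem}

\subsection{Hopf $\mW_*$-algebras}

Let $L$ be a Woronowicz algebra for which $j$ is injective and $\UW(L)$ is finitely braided. The algebra $\UW(L) \otimes \UW(L)$ is then finitely braided too, since $B_n$ acts through the cabling map $B_n \to B_{2n}$. Let $L \otimes_{\mW_*} L$ be its Woronowicz subalgebra generated by $L \otimes 1 + 1 \otimes L$.

Following \cite[\S 6.5]{Wes}, $L$ is a \emph{Hopf $\mW_*$-algebra} if it is given a map of Woronowicz algebras $L \to L \otimes_{\mW_*} L$ which is coassociative and counital. These identities are read in the tensor powers of $\UW(L)$, with counit zero on $L$. By (\ref{env}), this is the same as a bialgebra structure on $\UW(L)$ with
$$\epsilon(L) = 0 \quad \mbox{ and } \quad \Delta(L) \leq L \otimes_{\mW_*} L.$$
We put $P(L) = L \cap P(\UW(L))$, and call $L$ \emph{primitively generated} if $P(L)$ generates it as a Woronowicz algebra.

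\begin{cor} \label{equiv}
The functors $\PW$ and $\UW$ are inverse equivalences between primitively generated, finitely braided Hopf algebras and primitively generated Hopf $\mW_*$-algebras with finitely braided enveloping algebra. In particular, $\mu$ is an isomorphism of Hopf algebras.
\end{cor}

\begin{proof}
Given $A$, put $L = \PW(A) \leq \ker \epsilon$, and identify $\UW(L)$ with $A$ by Theorem \ref{mm}. The diagonal of $A$ is an algebra map, hence a map of Woronowicz algebras. It carries $P(A)$ into $L \otimes 1 + 1 \otimes L$, and so it carries $L$ into $L \otimes_{\mW_*} L$. Thus $L$ is a Hopf $\mW_*$-algebra, generated by $P(L) = P(A)$.

Conversely, given $L$, the bialgebra $A = \UW(L)$ is generated by $V = P(L)$. The Woronowicz subalgebra generated by $V$ is $L$, so $L = \PW(A)$ by Proposition \ref{quotient}. Both identifications are natural and respect the diagonals.
\end{proof}

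\section{The proof of Theorem \ref{pbw}} \label{pbw_sec}

For a primitively generated bialgebra $A$, let $F_pA$ be the image of $T_{\leq p}(P(A))$, and let $A^{\gr}$ be the associated graded bialgebra. Set $A^{(0)} = A$ and $A^{(n+1)} = (A^{(n)})^{\gr}$. If $A$ is finitely braided, then so is every $A^{(n)}$. Indeed, a pure braid acting trivially on $A^{\otimes r}$ acts trivially on each $F_{p_1}A \otimes \dots \otimes F_{p_r}A$, and hence on $(A^{\gr})^{\otimes r}$.

For $n \geq 1$, the bialgebra $A^{(n)} = \bigoplus A^{(n)}_{p,q}$ is bigraded. The \emph{length} $p$ comes from the last filtration, and the \emph{weight} $q$ is inherited from the grading of $A^{(1)}$. (If $A$ is itself a connected graded bialgebra, its own grading may serve as the weight.) Each $A^{(n)}$ is generated by its part of length one, which is primitive and has positive weight.

\begin{lem} \label{stable}
For $n \geq 1$, the primitives of $A^{(n)}$ of weight at most $n$ have length one. Moreover, the bigraded bialgebras $A^{(n)}$ and $A^{(n+1)}$ agree in weights at most $n$.
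\end{lem}

\begin{proof}
The first claim holds for $n=1$, since length is at most weight. Assume it for $n$, and write $H = A^{(n)}$ and $P = P(H)$. In a product of two or more homogeneous primitives of total weight $q \leq n+1$, every factor has weight at most $n$, and hence length one. So for $p \geq 1$ and $q \leq n+1$,
$$(F_pH)_q = H_{\leq p, q} + P_q.$$
For $q \leq n$ this is the filtration by length, which proves the second claim.

For $q = n+1$ and $p \geq 2$, it gives $A^{(n+1)}_{p,q} = H_{p,q}/P_{p,q}$. On this object, $\Dbar_2$ takes values in tensor factors of weight at most $n$, where the two bialgebras agree. It is therefore induced by the map $\Dbar_2$ of $H$, whose kernel on $H_{p,q}$ is $P_{p,q}$. So it is injective, and the first claim holds for $n+1$.
\end{proof}

The bialgebra $A^{(\infty)}$ is the one that agrees with $A^{(n)}$ in weights at most $n$, for every $n \geq 1$. When $A = \UW(L)$, one defines $L^{(n)}$ to be the Woronowicz subalgebra of $A^{(n)}$ generated by the part of length one, and $L^{(\infty)} \leq A^{(\infty)}$ to be the stable value of the $L^{(n)}$ \cite[\S 8.3]{Wes}.

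\begin{proof}[Proof of Theorem \ref{pbw}]
Let $A = \UW(L)$, and let $X$ be the part of $A^{(\infty)}$ of length one. By Lemma \ref{stable}, $X$ generates $A^{(\infty)}$ and equals $P(A^{(\infty)})$. Suppose that $\phi: T(X) \to A^{(\infty)}$ kills $J_i(X)$ for $i<n$, where $n \geq 2$. Since $J(X)$ is a coideal, $\phi(J_n(X))$ is primitive; having length $n$, it is zero. By induction $\phi$ kills $J(X)$, and Lemma \ref{recognize} gives $A^{(\infty)} \cong \mB(X)$.

By Proposition \ref{quotient}, $L^{(n)}$ is the sum of $Y = A^{(n)}_{1,*}$ and the image of $J(Y)$. That image vanishes in weights at most $n$, where $A^{(n)}$ agrees with $\mB(X)$. Hence $L^{(\infty)} = X$. As $X$ is primitive, $P(L^{(\infty)}) = X$.
\end{proof}

\section{A comparison with earlier arguments} \label{compare}

In \cite{Kha}, Kharchenko proves structure theorems of this kind for involutive braidings. In \cite{Ard11}, Ardizzoni treats arbitrary braidings in any characteristic. His enveloping algebra is defined as the colimit of a tower of quotients of $T(P(A))$, each obtained from the last by dividing by primitives. That result does not involve $\UW$; the two enveloping algebras are identified in \cite[\S 10]{Wes} as a consequence of Theorem \ref{mm}. His Poincar\'e-Birkhoff-Witt theorem \cite{Ard12} needs only one filtration, under a cosymmetry hypothesis.

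The proof of Theorem \ref{mm} in \cite{Wes} goes through the notion of an operad with a \emph{perfect structure theory}, and uses two such towers. The first (Lemma 7.8 there) builds up the kernel of $T(V) \to A$ from successive lifts of primitives, and requires a splitting at each stage. The second (Lemma 9.1) repeatedly divides $A$ by its decomposable primitives, to reach the Nichols algebra of the indecomposables $Q(A)$. The idea of comparing $A$ with this Nichols algebra is Westerland's, building on Kharchenko and Ardizzoni. Our $A/N$ is the same quotient: since $N \leq (\ker \epsilon)^2$, we have $Q(A) = Q(A/N) = V/V_0$. What is new here is that it is identified in one step, and that Theorem \ref{mm} follows from it directly, because $j(N)$ is an ideal.

The argument of \cite[\S 9]{Wes} starts from a subobject $V \leq P(A)$ mapping isomorphically to $Q(A)$, and takes $T(V) \to A$ to be onto. In our notation this is the case $V_0 = 0$. A connected graded $A$ can be handled in this way, but not every $A$ can: the classical enveloping algebra of $\mathfrak{sl}_2$ has $Q(A) = 0$. The second part of Lemma \ref{maschke} is what allows $V_0$ to be nonzero.

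The auxiliary lemmas rest on familiar ideas. Lemma \ref{recognize} is the usual leading-term argument for Nichols algebras, and is a case of the Heyneman-Radford theorem \cite[Theorem 5.3.1]{Mon}. Maschke's theorem is used in \cite[\S 4.3]{Wes} to compute $\mW[V]$, as it is here. The second part of Lemma \ref{maschke} says that $\mB(V)/(V_0) \cong \mB(V/V_0)$; compare \cite[\S 2]{BG}. Lemma \ref{stable} follows the stabilization argument of \cite[\S 8.2]{Wes}.

Finally, \cite{Wes} also formulates versions of these results for bialgebras of pro-objects, assuming that all epimorphisms of pro-objects split. Theorem \ref{mm} does not involve them, and we make no claim about them. Some hypothesis is certainly needed there. The pro-vector space $A = \{k[x]/(x^m)\}_m$, with $x$ primitive and the usual symmetry, is generated by $P(A) = kx$, yet $\UW(\PW(A)) = k[x]$.

\end{document}
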